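\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\bX{{\boldsymbol X}}
\def\bY{{\boldsymbol Y}}
\def\V{{\mathcal V}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\dd{\,{\rm d}}
\def\eps{\varepsilon}

\title{The Distance Covariance in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Direct evaluation of the empirical distance covariance of $n$ pairs in $\R^p\times\R^q$ takes order $n^2(p+q)$ operations. It is shown that, for every data set, the statistic can be approximated with relative error $\eps$ in $n(p+q)/\eps^2$ operations, up to logarithmic factors. A further additive error enters the cost only through its logarithm, and can be removed for data of bounded precision. As an application, the permutation test of independence is carried out in $n(p+q)^2$ operations, the cost of a sample covariance matrix, again up to logarithmic factors. The test keeps its level, and its statistic is accurate on the scale of the null fluctuations, with no assumption on the distribution. The proofs rest on a dimension reduction theorem for the distance covariance and on a sharp lower bound for the distance standard deviation in terms of Gini's mean difference. It is also shown that, under the strong exponential time hypothesis, exact evaluation requires essentially quadratic time already in logarithmic dimension.
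\end{abstract}

\section{Introduction}

The distance covariance of Sz\'ekely, Rizzo, and Bakirov \cite{SRB,SR} detects dependence of every kind between random vectors of arbitrary dimensions. The main obstacle to its use on large data sets is that it involves all pairs of observations. For univariate data this obstacle was removed by Huo and Sz\'ekely \cite{HS}, who found an $O(n\log n)$ algorithm; see also \cite{CH}. Edelmann, Richards, and Vogel \cite{ERV} point to that algorithm in proposing the distance standard deviation as a measure of spread. It does not cover their multivariate application, nor the multivariate problems for which the distance covariance was designed.

Let $\bX=(X_1,\dots,X_n)$ and $\bY=(Y_1,\dots,Y_n)$ be samples in $\R^p$ and $\R^q$, neither of them constant. Denote by $D_\bX=(\|X_i-X_j\|)$ the distance matrix, and put $J=I-n^{-1}\mathbf 1\mathbf 1^t$. The matrices $A=-JD_\bX J$ and $B=-JD_\bY J$ are positive semidefinite. The {\it empirical distance covariance} is the nonnegative square root of
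\begin{equation}\label{eq:def}
\V_n^2(\bX,\bY)=n^{-2}\tr(AB).
\end{equation}
The {\it distance standard deviation} and {\it Gini's mean difference} are
$$
\V_n(\bX)=\V_n(\bX,\bX)=n^{-1}\|A\|_F,\qquad
\Delta_n(\bX)=n^{-2}\sum_{i,j}\|X_i-X_j\|=n^{-1}\tr A,
$$
where $\|\cdot\|_F$ is the Frobenius norm. Comparing the trace with the norm gives
\begin{equation}\label{eq:basic}
\V_n(\bX)\le\Delta_n(\bX)\le\sqrt n\,\V_n(\bX);
\end{equation}
the first inequality is part of \cite[Theorem 4.2]{ERV}.

The difficulty in approximating \eqref{eq:def} is cancellation. It is an average of terms of order one, but under independence, and under alternatives near the detection boundary, its value is of order $1/n$. An approximation that is to replace the statistic therefore needs a small {\it relative} error.

Many fast substitutes are available. Huang and Huo \cite{HH} average the univariate statistic over random directions, and Hertrich, et al.\ \cite{Her} treat the energy distance in the same way. The number of directions needed to see a dependence that the full statistic detects can, however, be close to $n$ (Example \ref{ex:slice}). We refer to \cite{ZFGS,KS,SKGG} for block, random feature, Nystr\"om, and incomplete U-statistic methods, which do not give a relative error for all data sets. The thinning method of \cite{CTT} nearly preserves the detection boundary of kernel two-sample tests, under conditions on the kernel and the tails and with powers of $\log n$ that grow with the dimension. Multipole methods \cite{GR} are very accurate, at a cost exponential in the dimension. Closest to our work are the sketches of Phillips and Tai \cite{PT} and Ahle, et al.\ \cite{Ahle} for the Gaussian kernel. These attain an almost relative error, at a cost that grows either exponentially with the dimension or at least polynomially with the radius of the data in units of the bandwidth. The Euclidean distance involves all bandwidths at once.

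In this paper, we construct a randomized statistic $\widetilde\V_n^2$ such that, for every data set and all $\eps,\eta\in(0,1)$,
\begin{equation}\label{eq:main}
\Big(\E\big|\widetilde\V_n^2(\bX,\bY)-\V_n^2(\bX,\bY)\big|^2\Big)^{1/2}
\le\eps\,\V_n^2(\bX,\bY)+\eta\,\V_n(\bX)\V_n(\bY).
\end{equation}
Up to a fixed power of $\log(n/\eta)$, it is computed in
$$
n(p+q)\min\{p+q,\ \eps^{-2}\}+n\eps^{-2}
$$
operations. For fixed $\eps$ and, say, $\eta=n^{-10}$, this is nearly linear in the size of the input. To our knowledge, no earlier algorithm with this accuracy is both subquadratic in $n$ and polynomial in the dimensions.

The starting point is the identity of Sz\'ekely and Rizzo \cite{SR} that expresses $\V_n^2$ as the expected squared covariance of two independent Brownian fields evaluated at the data. Only the second and fourth moments of these fields matter for a Monte Carlo approximation. We construct fields with suitable moments that can be evaluated quickly.

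The accuracy $\eps$ needed for testing is governed by the ratio $\Delta_n/\V_n$. We determine the largest possible order of this ratio, which gives a sharp converse to the inequality of \cite{ERV}. It follows that the distance covariance test costs no more than the sample covariance matrix, apart from logarithmic factors.

The statistic is constructed in Section \ref{sec:est} and applied to hypothesis testing in Section \ref{sec:app}. Section \ref{sec:ineq} contains the inequality for the distance standard deviation, and Section \ref{sec:hard} a conditional lower bound for exact computation. Section \ref{sec:disc} discusses the results, and the proofs are collected in the Appendix. Throughout, $c$ and $C$ denote positive absolute constants. An operation is an arithmetic step, a comparison, the evaluation of an integer part or an elementary function, or a draw from a normal or uniform distribution.

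\section{The sketched distance covariance}\label{sec:est}

In this section the data are fixed, and expectations refer to the randomness of the algorithm. By appending zero coordinates, we regard both samples as lying in one space $\R^d$.

\subsection{Reduction of the dimension}

Let $a_k=\E|\theta_1|$, where $\theta$ is uniform on the unit sphere of $\R^k$. For $m\le d$, a {\it random projection} is a matrix $\Pi=(a_m/a_d)P$, where $P$ consists of $m$ rows of a Haar distributed element of $SO(d)$. We write $\Pi\bX=(\Pi X_1,\dots,\Pi X_n)$.

\begin{theorem}\label{th:jl}
Let $\Pi$ and $\Pi'$ be independent random projections, and let $Q=\V_n^2(\Pi\bX,\Pi'\bY)$. Then $\E Q=\V_n^2(\bX,\bY)$ and, for $1\le\Lambda\le\sqrt m/4$,
$$
\Var Q\le\frac{C\Lambda^2}{m}\Big(\V_n^2(\bX,\bY)+e^{-\Lambda}\Delta_n(\bX)\Delta_n(\bY)\Big)^2.
$$
\end{theorem}

Thus a squared distance covariance as small as $\eta\,\Delta_n(\bX)\Delta_n(\bY)$ is preserved with relative error $\eps$ in $O(\eps^{-2}\log^2(e/\eta))$ dimensions. The individual distances are distorted by an amount of order $m^{-1/2}$, which may be far larger than the statistic. The proof uses hypercontractivity to control the average of a nonnegative function over a random subspace, an idea due to Klartag and Regev \cite{KR}.

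We shall need many projections. Independent ones cost $dm$ operations each per observation, and we avoid this cost by means of {\it Kac's walk} on $SO(d)$, which has been used for fast dimension reduction in \cite{JPSSS}. One step of the walk multiplies the current matrix on the left by a rotation through a uniform angle in a uniformly chosen coordinate plane.

Suppose that $d=bm$ with integers $b,m\ge2$. Start the walk from Haar measure and record it every $2d$ steps. Split each recorded matrix into $b$ blocks of $m$ rows. This gives a sequence $\Pi_1,\Pi_2,\dots$ of dependent random projections. Let $\Pi_1',\Pi_2',\dots$ be an independent copy of the sequence. We call an integer $K$ {\it admissible} if $K\le b$ or $b$ divides $K$.

\begin{proposition}\label{prop:kac}
Let $Q_k=\V_n^2(\Pi_k\bX,\Pi_k'\bY)$. For admissible $K$,
$$
\Var\Big(\frac1K\sum_{k=1}^KQ_k\Big)\le\frac6K\Var Q_1.
$$
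\end{proposition}

\subsection{A tensor representation of the distance}

Fix an integer $L\ge4$ and set $m=L^2$. Let $\mathcal H$ be the space of finitely supported real sequences indexed by $\Z$, with orthonormal basis $(e_k)$. For $u\in\R$, define
$$
\varphi(u)=\Big(\frac4{\pi L}\Big)^{1/4}\sum_{k:\,|k-u\sqrt L|\le L}\exp\big(-2(u-k/\sqrt L)^2\big)\,e_k .
$$
This vector has at most $2L+1$ nonzero entries. Put $s_\ell=e^{\ell/(2L)}$ and $w_\ell=(2\sqrt\pi Ls_\ell)^{-1}$, and for $x\in\R^m$ let
$$
\Phi(x)=\sum_{|\ell|\le L^2}\sqrt{w_\ell}\;e_\ell\otimes\varphi(s_\ell x_1)\otimes\cdots\otimes\varphi(s_\ell x_m)\in\mathcal H^{\otimes(m+1)}.
$$

\begin{lemma}\label{lem:tensor}
Let $w=\sum_{|\ell|\le L^2}w_\ell$. For all $x,y\in\R^m$,
$$
\big|\langle\Phi(x),\Phi(y)\rangle-w+\|x-y\|\big|\le C\big(L^2+\|x-y\|^2\big)e^{-L/2}.
$$
\end{lemma}

The tensor $\Phi(x)$ has too many entries to be written down, so we compress it one factor at a time. Let $r=4(m+1)$. For $j=0,\dots,m$, let $C_j:\R^r\otimes\mathcal H\to\R^r$ be the linear map that sends each standard basis vector to a uniformly chosen standard basis vector of $\R^r$, multiplied by a random sign. Let $\sigma\in\{-1,1\}^r$ be uniform. All these choices are independent. Define a linear functional $S$ on $\mathcal H^{\otimes(m+1)}$ by
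\begin{equation}\label{eq:chain}
S(u_0\otimes\cdots\otimes u_m)=\langle\sigma,v_m\rangle,\qquad
v_{-1}=(1,0,\dots,0),\quad v_j=C_j(v_{j-1}\otimes u_j).
\end{equation}

The maps $C_j$ are count sketches \cite{CCF}. Composing sketches to avoid an exponential dependence on the order of a tensor is an idea found in \cite{Ahle,RR}, and products of sketches were used to measure dependence in \cite{IM}. The form we need is the following.

\begin{lemma}\label{lem:sketch}
Let $S'$ be an independent copy of $S$, let $\Theta\in\mathcal H^{\otimes(m+1)}\otimes\mathcal H^{\otimes(m+1)}$, and put $Z=(S\otimes S')\Theta$. Then $\E Z^2=\|\Theta\|^2$ and $\E Z^4\le9e\|\Theta\|^4$.
\end{lemma}

\subsection{The statistic}

Let $d$ be the least multiple of $m$ with $d\ge\max(p,q,2m)$. Let $\overline X$ be the sample mean and $R_\bX=\max_i\|X_i-\overline X\|$, and similarly for $\bY$. With independent copies $S_k,S_k'$ of $S$, independent of the projections, define the real {\it scores}
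$$
U_{ik}=\sqrt{R_\bX}\;S_k\Phi\Big(\Pi_k\frac{X_i-\overline X}{R_\bX}\Big),\qquad
W_{ik}=\sqrt{R_\bY}\;S_k'\Phi\Big(\Pi_k'\frac{Y_i-\overline Y}{R_\bY}\Big).
$$
The {\it sketched distance covariance} is given by an average of squared ordinary covariances,
\begin{equation}\label{eq:stat}
\widetilde\V_n^2(\bX,\bY)=\frac1K\sum_{k=1}^K\Big[\frac1n\sum_{i=1}^n(U_{ik}-\overline U_k)(W_{ik}-\overline W_k)\Big]^2 .
\end{equation}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $\eps,\eta\in(0,1)$, let $L=\lceil C\log(n/\eta)\rceil$, and let $K$ be the least admissible integer with $K\ge C\eps^{-2}$. Then \eqref{eq:main} holds for all samples $\bX$ and $\bY$. The scores and the statistic are computed in
$$
O\Big(n(p+q)\min\{p+q,\ L^2\eps^{-2}\}+nL^7\eps^{-2}\Big)
$$
operations.
\end{theorem}

By Chebyshev's inequality, the median of $O(\log(1/\alpha))$ independent runs has error at most twice the right-hand side of \eqref{eq:main}, with probability at least $1-\alpha$.

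For $\bY=\bX$, that right-hand side equals $(\eps+\eta)\V_n^2(\bX)$. Hence the distance standard deviation is obtained with a purely relative error, and the squared distance correlation with relative error $O(\eps+\eta)$ and additive error $O(\eta)$. For data recorded to finitely many digits, the additive error can be removed from the distance covariance as well.

\begin{corollary}\label{cor:int}
Suppose that all coordinates of the data are integers of absolute value at most $H$. Then the operation count of Theorem \ref{th:main}, with $L=O(\log(npqH/\eps))$, suffices for
$$
\Big(\E\big|\widetilde\V_n^2(\bX,\bY)-\V_n^2(\bX,\bY)\big|^2\Big)^{1/2}\le\eps\,\V_n^2(\bX,\bY).
$$
\end{corollary}

\section{Application to hypothesis testing}\label{sec:app}

For a permutation $\pi$, let $\bY^\pi=(Y_{\pi(1)},\dots,Y_{\pi(n)})$. The average of $B$ over simultaneous permutations of its rows and columns is $J\tr B/(n-1)$. Therefore the statistic
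\begin{equation}\label{eq:T}
T^\pi=\frac{n}{\V_n(\bX)\V_n(\bY)}\Big(\V_n^2(\bX,\bY^\pi)-\frac{\Delta_n(\bX)\Delta_n(\bY)}{n-1}\Big)
\end{equation}
has permutation mean zero. We write $T$ for its value at the identity. This is the natural scale for the test. For independent vectors of fixed dimensions with finite first moments, $T$ has a limit law of variance $2$ \cite{SRB}. The same scale governs the bias-corrected statistic in growing dimensions \cite{GFLS}.

Given independent uniform permutations $\pi_1,\dots,\pi_M$, the distance covariance test has the $p$-value
$$
\mathsf p=\frac{1+\#\{j:T^{\pi_j}\ge T\}}{M+1}.
$$
Define $\widetilde T^\pi$ and $\widetilde{\mathsf p}$ by substituting $\widetilde\V_n^2(\bX,\bY^\pi)$ for $\V_n^2(\bX,\bY^\pi)$. The scores are computed once and then permuted. The centering and scaling in \eqref{eq:T} do not affect the $p$-value and need not be computed. If a sample is constant, both $p$-values are set to one.

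\begin{theorem}\label{th:test}
Let $\delta\in(0,1)$, and apply Theorem \ref{th:main} with $\eta=\delta/(2n)$ and $\eps=c\delta\,[(p+\log n)(q+\log n)]^{-1/2}$, where $c$ is a sufficiently small absolute constant.
\begin{enumerate}
\item[(i)] For all samples and every $\pi$, we have $\big(\E|\widetilde T^\pi-T^\pi|^2\big)^{1/2}\le\delta\,(1+|T^\pi|)$.
\item[(ii)] With $L=O(\log(n/\delta))$, the number of operations needed for $\widetilde{\mathsf p}$ is
$$
O\Big(n(p+q)^2+n(p+\log n)(q+\log n)\,\delta^{-2}(L^7+M)\Big).
$$
\item[(iii)] If the pairs $(X_i,Y_i)$ are i.i.d.\ and $X_1$ is independent of $Y_1$, then $\P(\widetilde{\mathsf p}\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.
\item[(iv)] For every distribution of the data and every $\gamma>0$,
$$
\P(\widetilde{\mathsf p}\ne\mathsf p)\le M\,\P\Big(\frac{|T-T^{\pi_1}|}{2+|T|+|T^{\pi_1}|}\le\gamma\Big)+(M+1)\frac{\delta^2}{\gamma^2}.
$$
\end{enumerate}
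\end{theorem}

By part (iv), the two tests are likely to disagree only when the exact test meets a near tie. In the next statement, the distributions and dimensions may vary arbitrarily with $n$.

\begin{corollary}\label{cor:power}
Fix $M$ and let $\delta\to0$, for instance $\delta=1/\log n$. Suppose that $(T,T^{\pi_1})$ converges in distribution in $(-\infty,\infty]\times\R$ to a pair whose components are almost surely different. Then $\P(\widetilde{\mathsf p}=\mathsf p)\to1$. In particular, the difference between the powers of the two tests tends to zero.
\end{corollary}

The following example shows why univariate projections do not suffice for these results.

\begin{example}\label{ex:slice}
Fix $p\ge2$. Let $X\in\R^p$ have a Schwartz density whose Fourier transform vanishes outside the unit ball. Let $Y\in\{-1,1\}$ satisfy $\E(Y\mid X)=\cos(\omega X^{(1)})$, where $X^{(1)}$ is the first coordinate and $\omega=(n/\log n)^{1/(p+1)}$. For i.i.d.\ samples, $T\to\infty$ in probability and $T^{\pi_1}=O_P(1)$, so both tests are consistent at any level $\alpha\ge1/(M+1)$. On the other hand, for a uniform direction $\theta$, the variables $\langle\theta,X\rangle$ and $Y$ are independent with probability $1-O(\omega^{1-p})$.
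\end{example}

Here order $(n/\log n)^{1-2/(p+1)}$ random directions are needed before any one of them carries dependence.

\section{Inequalities between the distance standard deviation and Gini's mean difference}\label{sec:ineq}

The centering term in \eqref{eq:T} is $n/(n-1)$ times the product of the ratios $\Delta_n/\V_n$ of the two samples. A relative error in $\V_n^2$ is magnified by this factor. The bound $\sqrt n$ in \eqref{eq:basic} is too weak to give any saving in cost, and Theorem \ref{th:test} relies on the following result.

\begin{theorem}\label{th:reverse}
For every sample of size $n\ge2$ in $\R^p$,
$$
\Delta_n^2(\bX)\le C\min\{n,\ p+\log n\}\,\V_n^2(\bX).
$$
For all $n\ge2$ and $p\ge1$, there is a nonconstant sample for which the reverse inequality holds with $c$ in place of $C$.
\end{theorem}

The term $p$ is attained on the vertices of a simplex, and the term $\log n$ by univariate data with tails of Cauchy type. High dimension and heavy tails can each make the distance standard deviation much smaller than Gini's mean difference, but their effects on the squared ratio add and do not multiply.

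\section{The cost of exact computation}\label{sec:hard}

One may ask whether the exact algorithm of \cite{HS} has a multivariate analogue, or whether the dependence on $1/\eps$ in Theorem \ref{th:main} can be made logarithmic. A standard conjecture of complexity theory excludes both.

The {\it orthogonal vectors problem} asks whether two given sets of $N$ vectors in $\{0,1\}^k$ contain an orthogonal pair, one vector from each set. Assume the strong exponential time hypothesis (SETH) for randomized algorithms. By Williams \cite{Wil}, for each $\gamma>0$ there is then a constant $\kappa$ such that the problem with $k\le\kappa\log N$ cannot be solved in time $O(N^{2-\gamma})$. In this section, time is measured on a machine with words of logarithmic length.

\begin{theorem}\label{th:hard}
Assume SETH. For every $\gamma>0$, there is a constant $C_\gamma$ such that no algorithm running in time $O(n^{2-\gamma})$ approximates $\V_n^2(\bX,\bY)$ with relative error $n^{-C_\gamma}$ and success probability $2/3$ for all samples with $p\le C_\gamma\log n$, $q=1$, and coordinates of at most $C_\gamma\log n$ bits.
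\end{theorem}

The reduction adapts the method used for kernel sums in \cite{BIS,AG}.

\section{Discussion}\label{sec:disc}

We have shown that the quadratic cost of the multivariate distance covariance can be avoided without giving up statistical accuracy, and without a cost exponential in the dimension. The results include the two-sample energy statistic, which is a multiple of $\V_n^2(\bX,\bY)$ when $\bY$ records the group labels.

These are results about computational complexity. The factor $L^7$ has not been optimized, and we do not claim that the construction in its present form is faster than direct evaluation at moderate sample sizes. Reducing this factor is the most important question for practice. We also do not know whether the accuracy in Theorem \ref{th:test}(i) can be reached in substantially less time than is needed to form a sample cross-covariance matrix.

\appendix
\section{Proofs}

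We write $\|\cdot\|_s$ for the $L^s$-norm of a random variable and abbreviate $\V_n^2(\bX,\bY)$ to $\V_n^2$. We repeatedly use the measure $\dd\nu(t)=(2\sqrt\pi)^{-1}t^{-3/2}\dd t$ on $(0,\infty)$, which satisfies
\begin{equation}\label{eq:nu}
\int(1-e^{-ts})\dd\nu(t)=\sqrt s,\qquad \int2te^{-ts}\dd\nu(t)=\frac1{\sqrt s},\qquad s>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:jl}]
The variable $Q$ depends only on the row spaces $\mathcal E,\mathcal E'$ of $\Pi,\Pi'$. We realize these as the row spaces of independent $m\times d$ matrices $G,G'$ with i.i.d.\ standard normal entries.

For a unit vector $\theta\in\R^m$, the vector $G^t\theta$ is standard normal in $\R^d$. Given $\mathcal E$, its law is invariant under the orthogonal group of $\mathcal E$. Its length is independent of $\mathcal E$ and has mean $\sqrt{2/\pi}/a_d$. Hence
\begin{equation}\label{eq:cond}
\E\big[\sqrt{\pi/2}\,|\langle G^t\theta,z\rangle|\ \big|\ \mathcal E\big]=\|\Pi z\|,\qquad z\in\R^d.
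\end{equation}
In particular, by Jensen's inequality,
\begin{equation}\label{eq:projmom}
\E\|\Pi z\|=\|z\|,\qquad \E\|\Pi z\|^4\le C\|z\|^4.
\end{equation}
Since \eqref{eq:def} is bilinear in the two distance matrices, $\E Q=\V_n^2$.

Put $\Delta=\Delta_n(\bX)\Delta_n(\bY)$. For independent standard normal $g,h\in\R^d$, let
$$
F(g,h)=\frac\pi2\,\V_n^2\big(\langle g,\bX\rangle,\langle h,\bY\rangle\big)+e^{-\Lambda}\Delta .
$$
This function is positive, and its mean is $\mu=\V_n^2+e^{-\Lambda}\Delta$. By the Cauchy--Schwarz inequality and \eqref{eq:basic}, its first term is at most $(\pi/2)\Delta_n(\langle g,\bX\rangle)\Delta_n(\langle h,\bY\rangle)$. Minkowski's inequality gives $\|\Delta_n(\langle g,\bX\rangle)\|_2\le\Delta_n(\bX)$, and likewise for $\bY$. Therefore
$$
\|F\|_2\le(\pi/2+e^{-1})\Delta\le2e^\Lambda\mu .
$$

Let $\overline F$ be the average of $F(G^t\theta,G'^t\vartheta)$ over unit vectors $\theta,\vartheta\in\R^m$. By \eqref{eq:cond} and bilinearity, $\E(\overline F\mid\mathcal E,\mathcal E')=Q+e^{-\Lambda}\Delta$. It follows that $\Var Q\le\Var\overline F$.

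The vectors $G^t\theta$ and $G^t\theta'$ have coordinatewise correlation $\langle\theta,\theta'\rangle$, and $F$ is even in each argument. The Hermite expansion of $F$ thus gives
$$
\E\overline F^2=\E\sum_{j,k\ge0}c_{jk}\,\rho^{2j}\rho'^{2k},\qquad c_{jk}\ge0,\quad c_{00}=\mu^2,
$$
where $\rho,\rho'$ are independent copies of a coordinate of a uniform unit vector in $\R^m$. Set $\Psi(s)=\sum c_{jk}s^{2j+2k}$ and $\zeta=\max(|\rho|,|\rho'|)$. Then $\Var\overline F\le\E\Psi(\zeta)-\mu^2$.

For $0\le s\le1$, we have $\Psi(s)=\E F(\xi)F(\xi')$, where $\xi,\xi'$ are jointly normal, standard in $\R^{2d}$, and have cross-covariance $sI$. Nelson's hypercontractive inequality \cite{Nel} states that this expectation is at most $\|F\|_{1+s}^2$. Interpolating between $L^1$ and $L^2$, we obtain
$$
\Psi(s)\le\mu^2\big(\|F\|_2/\mu\big)^{4s/(1+s)}\le4\mu^2e^{4\Lambda s}.
$$
Let $s_0=1/(4\Lambda)$. For $s\le s_0$, the power series shows that $\Psi(s)-\mu^2\le(s/s_0)^2\Psi(s_0)$. For $s\ge s_0$, we have $(s/s_0)^2\ge1$. In both cases,
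$$
\Psi(s)-\mu^2\le C\mu^2\Lambda^2s^2e^{4\Lambda s}.
$$
The variable $\rho$ is symmetric, and its even moments are at most those of $N(0,1/m)$. Hence $\E\zeta^4\le6/m^2$ and $\E e^{8\Lambda\zeta}\le4e^{32\Lambda^2/m}\le4e^2$. The Cauchy--Schwarz inequality now yields $\Var\overline F\le C\mu^2\Lambda^2/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kac}]
For unit vectors $u,v\in\R^d$, let $f(u,v)=a_d^{-2}\,\V_n^2(\langle u,\bX\rangle,\langle v,\bY\rangle)$. By bilinearity, $Q_k$ is the average of $f$ over the unit spheres of the row spaces of $\Pi_k$ and $\Pi_k'$. As $f$ is even in each argument, it has an orthogonal expansion $f=\sum_{i,j\ge0}f_{ij}$, where $f_{ij}$ is a spherical harmonic of degree $2i$ in $u$ and $2j$ in $v$.

Let
$$
P_j(t)={}_2F_1\big(-j,\ j+\tfrac d2-1;\ \tfrac{d-1}2;\ 1-t^2\big)
$$
be the zonal polynomial of degree $2j$, normalized by $P_j(1)=1$. Independent uniform unit vectors from the row space of one block have an inner product distributed as $\rho$ in the preceding proof. Vectors from different blocks of one matrix are orthogonal. In either case their joint law is rotation invariant. The Funk--Hecke formula therefore gives
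$$
\E Q_1^2=\sum_{i,j}\lambda_i\lambda_j\|f_{ij}\|_2^2,\qquad
\E Q_1Q_2=\sum_{i,j}\mu_i\mu_j\|f_{ij}\|_2^2,
$$
with $\lambda_j=\E P_j(\rho)$ and $\mu_j=P_j(0)$.

Write $(a)_j$ for the rising factorial. Since $\E(1-\rho^2)^i=(\frac{m-1}2)_i/(\frac m2)_i$, the Pfaff--Saalsch\"utz and Chu--Vandermonde identities yield
$$
\lambda_j=\frac{(\frac12)_j\,(\frac{d-m}2)_j}{(\frac{d-1}2)_j\,(\frac m2)_j},\qquad
\mu_j=(-1)^j\frac{(\frac12)_j}{(\frac{d-1}2)_j}.
$$
Because $d-m\ge m$, for $j\ge1$ we have $|\mu_j|/\lambda_j\le m/(d-m)=1/(b-1)$. Removing the term $i=j=0$ from both sums, we find $|\Cov(Q_1,Q_2)|\le\Var Q_1/(b-1)$. The blocks are exchangeable, so for $K\le b$ the mean of $Q_1,\dots,Q_K$ has variance at most $2\Var Q_1/K$.

The transition operator of Kac's walk on $L^2(SO(d))$ is an average of orthogonal projections. By Maslen \cite{Mas}, its spectral gap is $(d+2)/(2d(d-1))$, which exceeds $1/(2d)$. Its $2d$-th power therefore has norm less than $1/2$ on functions of mean zero. The same is true for a pair of independent walks.

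Consequently, the means of the $b$ values $Q_k$ belonging to two recordings $t$ apart have correlation at most $2^{-t}$. If $b$ divides $K$, the variance of the overall mean is at most $3(b/K)\cdot2\Var Q_1/b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tensor}]
Let $\varphi^*$ be defined as $\varphi$, but with the sum taken over all $k\in\Z$. Completing the square and applying Poisson's summation formula, we obtain
$$
\langle\varphi^*(u),\varphi^*(v)\rangle
=e^{-(u-v)^2}\sum_{j\in\Z}e^{-\pi^2j^2L/4}\cos\big(\pi j\sqrt L(u+v)\big)
=e^{-(u-v)^2}+O(e^{-L}).
$$
The entries omitted from $\varphi$ have $(u-k/\sqrt L)^2>L$. Hence
$$
\|\varphi^*(u)-\varphi(u)\|^2\le e^{-2L}\frac2{\sqrt{\pi L}}\sum_ke^{-2(u-k/\sqrt L)^2}\le Ce^{-2L},
$$
and so $\langle\varphi(u),\varphi(v)\rangle=e^{-(u-v)^2}+O(e^{-L})$, uniformly in $u$ and $v$. Put $a=\|x-y\|$. Since $me^{-L}\le1$ and $w\le Ce^{L/2}$, multiplying over the $m$ coordinates gives
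\begin{equation}\label{eq:mix}
\langle\Phi(x),\Phi(y)\rangle=\sum_{|\ell|\le L^2}w_\ell\,e^{-s_\ell^2a^2}+O(L^2e^{-L/2}).
\end{equation}

Next, let $f(u)=(2\sqrt\pi)^{-1}(1-\exp(-e^u))e^{-u/2}$. Its integral is one, by \eqref{eq:nu}. Its Fourier transform at $\omega$ is $-\Gamma(-\frac12+i\omega)/(2\sqrt\pi)$, which has modulus at most $(\cosh\pi\omega)^{-1/2}$. For $a>0$, Poisson's formula therefore gives
$$
\sum_{\ell\in\Z}w_\ell\big(1-e^{-s_\ell^2a^2}\big)=\frac aL\sum_{\ell\in\Z}f\Big(\frac\ell L+2\log a\Big)=a\big(1+O(e^{-L})\big).
$$
For $a=0$, the left-hand side is zero. The terms with $\ell>L^2$ contribute at most $\sum_{\ell>L^2}w_\ell\le e^{-L/2}$. Those with $\ell<-L^2$ contribute at most $a^2\sum_{\ell<-L^2}w_\ell s_\ell^2\le a^2e^{-L/2}$. Together with \eqref{eq:mix}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sketch}]
Consider a single map $C_j$, which sends the basis vector $e_a$ to $\sigma_ae_{h(a)}$. Let $\Xi=\sum_ae_a\otimes\Xi_a$ be a finite sum, where the $\Xi_a$ lie in any inner product space. Then
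$$
\|(C_j\otimes I)\Xi\|^2=\|\Xi\|^2+\sum_{a\ne a'}\sigma_a\sigma_{a'}\mathbf 1\{h(a)=h(a')\}\langle\Xi_a,\Xi_{a'}\rangle.
$$
The last sum has mean zero and variance $(2/r)\sum_{a\ne a'}\langle\Xi_a,\Xi_{a'}\rangle^2\le(2/r)\|\Xi\|^4$. Thus $C_j\otimes I$ preserves the expected squared norm, and it multiplies the expected fourth power of the norm by at most $1+2/r$. The inner product with $\sigma$ is the case $r=1$ of this calculation, with the factor $3$.

The variable $Z$ is obtained from $\Theta$ by $2(m+1)$ independent steps of the first kind and two of the second. Conditioning successively, we get $\E Z^2=\|\Theta\|^2$ and
$$
\E Z^4\le9(1+2/r)^{2(m+1)}\|\Theta\|^4\le9e\|\Theta\|^4. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By translation and scaling, we may assume that both sample means vanish and $R_\bX=R_\bY=1$. All distances are then at most $2$.

Let $Z_k$ be the covariance in brackets in \eqref{eq:stat}. Then $Z_k=(S_k\otimes S_k')\Theta_k$, where $\Theta_k$ is the empirical cross-covariance tensor of the pairs $(\Phi(\Pi_kX_i),\Phi(\Pi_k'Y_i))$. Write the Gram matrices of these two families as
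$$
w\mathbf 1\mathbf 1^t-D+E,\qquad w\mathbf 1\mathbf 1^t-D'+E',
$$
where $D=D_{\Pi_k\bX}$ and $D'=D_{\Pi_k'\bY}$. Then $\|\Theta_k\|^2=n^{-2}\tr\big(J(D-E)J(D'-E')\big)$, so that
$$
\big|\|\Theta_k\|^2-Q_k\big|\le n^{-2}\big(\|E\|_F\|D'\|_F+\|D\|_F\|E'\|_F+\|E\|_F\|E'\|_F\big).
$$
By Lemma \ref{lem:tensor} and \eqref{eq:projmom}, each entry of $E$ and $E'$ has $L^2$-norm at most $CL^2e^{-L/2}\le Ce^{-L/4}$. Each entry of $D$ and $D'$ has $L^2$-norm at most $C$. The primed matrices are independent of the unprimed ones, and hence
\begin{equation}\label{eq:bias}
\big\|\,\|\Theta_k\|^2-Q_k\big\|_2\le Ce^{-L/4}.
\end{equation}

Theorem \ref{th:jl} with $\Lambda=L/4$ gives $\|Q_k\|_2\le C\mu$, where $\mu=\V_n^2+e^{-L/4}$. By \eqref{eq:bias}, the same bound holds for $\|\Theta_k\|^2$. Given the projections, the $Z_k$ are independent. Lemma \ref{lem:sketch} and Proposition \ref{prop:kac} now give, respectively,
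$$
\Big\|\frac1K\sum_k\big(Z_k^2-\|\Theta_k\|^2\big)\Big\|_2\le\frac{C\mu}{\sqrt K},\qquad
\Big\|\frac1K\sum_kQ_k-\V_n^2\Big\|_2\le\frac{C\mu}{\sqrt K}.
$$
Adding these estimates and \eqref{eq:bias}, we obtain
$$
\|\widetilde\V_n^2-\V_n^2\|_2\le CK^{-1/2}\V_n^2+Ce^{-L/4}.
$$
By Jensen's inequality and \eqref{eq:basic},
$$
1=R_\bX\le\sum_i\|X_i\|\le n\Delta_n(\bX)\le n^{3/2}\V_n(\bX),
$$
and similarly for $\bY$. The stated choices of $K$ and $L$ therefore imply \eqref{eq:main}.

It remains to count operations. We have $K=O(\eps^{-2})$ and $d\le p+q+2m$. A Haar matrix can be generated as a product of Householder reflections, in such a way that the first $k$ coordinates of the image of a vector are found in $O(dk)$ operations \cite{Ste}. The initial rotations thus cost $O(nd\min\{d,Km\})$. If $K>b$, we store the rotated data and update them along the walk. Each step changes two coordinates of each observation, and there are at most $2dK/b=2Km$ steps. This costs $O(nKm)$.

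Each score is a sum over $2L^2+1$ elementary tensors. For each tensor, \eqref{eq:chain} has $m+1$ steps, and each step acts on a vector with at most $r(2L+1)$ nonzero entries. A score therefore costs $O(L^7)$ operations. The random choices defining $C_j$ on $\R^r\otimes e_k$ are made when the index $k$ first occurs, and are kept in a balanced search tree. A search costs $O(\log(nL))=O(r)$, so the count is unchanged. There are $2nK$ scores, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Let $x$ and $y$ run through the distinct values in the two samples. Let $N_{xy}$ be the empirical joint probability of $(x,y)$ minus the product of its marginal probabilities. The rows and columns of $N$ sum to zero, its entries lie in $n^{-2}\Z$, and
$$
\V_n^2=\sum N_{xy}N_{x'y'}\|x-x'\|\,\|y-y'\|.
$$
If $N=0$, every covariance in \eqref{eq:stat} vanishes, and $\widetilde\V_n^2=\V_n^2=0$.

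Distinct values are at distance at least one. For $t\ge\log2n$, diagonal dominance shows that the matrix $(e^{-t\|x-x'\|^2})$ has no eigenvalue below $1/2$. For the other $t$, it is positive semidefinite. By \eqref{eq:nu}, on vectors with sum zero the quadratic form of $(-\|x-x'\|)$ is at least $(4\pi\log2n)^{-1/2}$ times the squared norm. The same holds for the second sample. Taking the tensor product, we find that $N\ne0$ implies $\V_n^2\ge n^{-4}/(4\pi\log2n)$.

Also, $\V_n(\bX)\V_n(\bY)\le4H^2\sqrt{pq}$ by \eqref{eq:basic}. It suffices to apply Theorem \ref{th:main} with $\eps/2$ and $\eta=c\eps/(n^5H^2\sqrt{pq})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reverse}]
Let $X,X'$ be independent draws from the empirical distribution. We may assume that $\E X=0$ and $\Delta_n(\bX)=1$. Then $\E\|X\|\le1$ and $\|X\|\le n$. For a random element $\xi$ of a Hilbert space, write $\Var\xi=\E\|\xi-\E\xi\|^2$.

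The vectors
$$
\phi_t(x)=e^{-t\|x\|^2}\bigoplus_{k\ge0}\big((2t)^k/k!\big)^{1/2}x^{\otimes k}
$$
have inner products $e^{-t\|x-y\|^2}$. Let $\psi(x)$ be the function $t\mapsto\phi_t(x)-\phi_t(0)$, regarded as an element of the vector-valued space $L^2(\nu)$. By \eqref{eq:nu}, $\|\psi(x)-\psi(y)\|^2=2\|x-y\|$. The centered Gram matrix of the $\psi(X_i)$ is therefore $A$, and the covariance operator $\Gamma$ of $\psi(X)$ has Hilbert--Schmidt norm $\V_n(\bX)$.

For $j=0,1$, let $\psi_j$ be the orthogonal projection of $\psi$ onto the summands with $k\le j$. With $s=\|x\|^2+\|y\|^2$, equation \eqref{eq:nu} gives
\begin{align}
\|\psi_0(x)-\psi_0(y)\|^2&=2\sqrt s-\sqrt2\,(\|x\|+\|y\|),\label{eq:psi0}\\
\|\psi_1(x)-\psi_1(y)\|^2&=\sqrt s-\frac{\|x\|+\|y\|}{\sqrt2}+\frac{\|x-y\|^2}{\sqrt s}\ge\frac{\|x-y\|^2}{\|x\|+\|y\|},\label{eq:psi1}
\end{align}
where $0/0=0$.

Let $X^*$ be a function of $X$, and suppose that the values of $\psi_j(X^*)$ span a space of dimension $N$. Let $P$ be the orthogonal projection onto that space. Then $P\psi=P\psi_j$ and $(I-P)\psi_j(X)=(I-P)(\psi_j(X)-\psi_j(X^*))$. Consequently,
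\begin{equation}\label{eq:rank}
\sqrt N\,\V_n(\bX)\ge\tr(P\Gamma)=\Var\big(P\psi_j(X)\big)\ge\Var\psi_j(X)-2\,\E\|X-X^*\|.
\end{equation}

Put $\kappa=1/3200$. Obtain $X^*$ by moving $X$ toward the origin until its length belongs to $\{0\}\cup\{\kappa(1+\kappa)^k:k\ge0\}$. Then $\|X-X^*\|\le\kappa+\kappa\|X\|$, so $2\,\E\|X-X^*\|\le1/800$. Let $\tau=\E\|X\|\mathbf 1\{\|X\|>8\}$.

Suppose first that $\tau\ge1/40$. If $\|x\|>8$ and $\|y\|\le2$, then \eqref{eq:psi0} is at least $\|x\|/5$. Since $\P(\|X'\|\le2)\ge1/2$,
$$
\Var\psi_0(X)=\tfrac12\,\E\|\psi_0(X)-\psi_0(X')\|^2\ge\tau/10\ge1/400.
$$
The vector $\psi_0(X^*)$ depends only on $\|X^*\|$, which takes $O(\log n)$ values. Hence \eqref{eq:rank} gives $\V_n^2(\bX)\ge c/\log n$.

Suppose next that $\tau<1/40$, and redefine $X^*$ to be zero when $\|X\|>8$. Now $2\,\E\|X-X^*\|<1/8$, and $X^*$ lies on a bounded number of spheres centered at the origin. On each such sphere $\psi_1$ is affine, so $N\le Cp$. By \eqref{eq:psi1} and the Cauchy--Schwarz inequality,
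$$
\Var\psi_1(X)\ge\frac{(\E\|X-X'\|)^2}{4\,\E\|X\|}\ge\frac14.
$$
Hence \eqref{eq:rank} gives $\V_n^2(\bX)\ge c/p$. The two cases and \eqref{eq:basic} prove the inequality.

For sharpness, let $k=\min(p,n)\ge2$, and spread the sample as evenly as possible over $k$ points with mutual distances one. Their probabilities $\pi_i$ are at most $2/(k+1)$. Then $\Delta_n=1-\sum\pi_i^2\ge1/3$. Also $A=J(\mathbf 1\{X_i=X_j\})J$, so $\V_n^2(\bX)\le\sum\pi_i^2\le2/k$. The ratio $\Delta_n^2(\bX)/\V_n^2(\bX)$ is thus at least $k/18$.

Next take $X_i=n/i$ on a line, with empirical distribution function $F$. For almost every $x\in[1,n]$, we have $1/(2x)\le1-F(x)\le1/x$. Hence $\Delta_n=2\int F(1-F)\ge\frac12\log(n/2)$. By \cite[Theorem 5.1(ii)]{ERV},
$$
\V_n^2(\bX)=8\iint_{x<y}F^2(x)(1-F(y))^2\dd x\dd y\le8\log n.
$$
The ratio is thus at least $c\log n$ for $n\ge4$. Since it is never below one, the better of the two examples proves the assertion for all $n$ and $p$.
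\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}]
Regard all random choices of the algorithm as made in advance. Then $W_{ik}$ depends only on $Y_i$ and on symmetric functions of $\bY$. The scores of $\bY^\pi$ are therefore the permuted scores of $\bY$, and Theorem \ref{th:main} applies to each pair $(\bX,\bY^\pi)$.

By Theorem \ref{th:reverse},
$$
\beta:=\frac{n\,\Delta_n(\bX)\Delta_n(\bY)}{(n-1)\V_n(\bX)\V_n(\bY)}\le C\sqrt{(p+\log n)(q+\log n)}.
$$
For small $c$, we have $\eps\le\delta$ and $\eps\beta\le\delta/2$. By \eqref{eq:main},
$$
\|\widetilde T^\pi-T^\pi\|_2\le\eps(T^\pi+\beta)+n\eta\le\delta(1+|T^\pi|),
$$
which is (i). Each permutation costs $O(nK)$ further operations, and this gives (ii).

Under the hypothesis of (iii), the samples $(\bX,\bY),(\bX,\bY^{\pi_1}),\dots,(\bX,\bY^{\pi_M})$ are exchangeable and independent of the algorithm's choices. The $M+1$ statistics are then exchangeable, which proves (iii).

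By (i) and Chebyshev's inequality, outside an event of probability $(M+1)\delta^2/\gamma^2$ we have $|\widetilde T^\pi-T^\pi|\le\gamma(1+|T^\pi|)$ for the identity and for all $\pi_j$. In that case $\widetilde T^{\pi_j}-\widetilde T$ has the sign of $T^{\pi_j}-T$ whenever $|T^{\pi_j}-T|>\gamma(2+|T|+|T^{\pi_j}|)$. A union bound over $j$ gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
The function $|t-t'|/(2+|t|+|t'|)$ extends continuously to $(-\infty,\infty]\times\R$, with the value one at $t=\infty$. The ratio in Theorem \ref{th:test}(iv) therefore converges in distribution to a strictly positive variable. Take $\gamma=\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:slice}]
Constants in this proof may depend on the law of $X$. Let $f_X$ be its characteristic function, let $e_1$ be the first coordinate vector, and suppose that $\omega\ge2$. Then $\E Y=0$, and
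$$
\chi(s):=\E\,Ye^{i\langle s,X\rangle}=\tfrac12\big(f_X(s+\omega e_1)+f_X(s-\omega e_1)\big)
$$
is supported on the two unit balls centered at $\pm\omega e_1$. The joint characteristic function of $(X,Y)$ at $(s,t)$ differs from the product of the marginal ones by $i\chi(s)\sin t$. Thus $\langle\theta,X\rangle$ and $Y$ are independent unless the line $\R\theta$ meets one of the balls. That event has probability $O(\omega^{1-p})$.

By the defining integral in \cite{SRB}, the population value $\V^2(X,Y)$ is a constant multiple of $\int|\chi(s)|^2\|s\|^{-p-1}\dd s$. It is therefore of exact order $\omega^{-p-1}=(\log n)/n$.

With $\psi$ as in the proof of Theorem \ref{th:reverse}, $\V_n(\bX,\bY)$ and $\V(X,Y)$ are the norms of the empirical and population cross-covariances of $\psi(X)$ and $\psi(Y)$. Here $\psi(Y)$ is bounded, and $\E\|\psi(X)\|^2=2\,\E\|X\|$ does not depend on $n$. Hence $\V_n(\bX,\bY)=\V(X,Y)+O_P(n^{-1/2})$.

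The marginal laws are fixed, so the distance standard deviations converge to positive limits and $\beta=O_P(1)$. It follows that $T\to\infty$. The variable $T^{\pi_1}+\beta$ is nonnegative with conditional mean $\beta$, so $T^{\pi_1}=O_P(1)$. By Theorem \ref{th:test}(iv), for $\delta\to0$ both $p$-values equal $1/(M+1)$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hard}]
Consider an instance of the orthogonal vectors problem with $k\le\kappa\log N$, where $\kappa$ corresponds to $\gamma/2$. Replace each vector $u$ of the first set by $(u,\mathbf 1-u,0)\in\R^{3k}$, and each vector $v$ of the second by $(-v,0,\mathbf 1-v)$. The squared distance between these points is $2k+2\langle u,v\rangle$. For $0\le i\le4k$, let $c_i$ be the number of such pairs at squared distance $i$. An orthogonal pair exists if and only if $c_{2k}>0$.

For $j=0,\dots,4k+1$, form a sample $\bX_j$ of size $n=2N$ by appending the coordinate $0$ to the first set and $\sqrt j$ to the second. Let $\bY\in\{0,1\}^n$ record the set to which each point belongs. By \eqref{eq:def},
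$$
4N^2\,\V_n^2(\bX_j,\bY)=\sum_ic_i\sqrt{i+j}-z,
$$
where $z$ does not depend on $j$. Successive differences in $j$ give the vector $G(c_0,\dots,c_{4k})^t$, where, by \eqref{eq:nu},
$$
G_{ji}=\sqrt{i+j+1}-\sqrt{i+j}=\int_0^1u^{i+j}\,\frac{1-u}{2\sqrt\pi\,u\,(\log(1/u))^{3/2}}\dd u .
$$
The weight is positive and continuous on $(0,1)$ and tends to infinity at both ends, so it is bounded below. Hence $G$ dominates a constant multiple of the Hilbert matrix $(1/(i+j+1))$. The classical formula for the inverse of that matrix shows that $\|G^{-1}\|\le e^{Ck}$, which is polynomial in $n$.

Since $\V_n^2(\bX_j,\bY)=O(\sqrt k)$, approximations with relative error $n^{-C_\gamma}$ determine every $c_i$ to within $1/4$, provided that $C_\gamma$ is large enough. This remains true when $\sqrt j$ and the entries of $G$ are rounded to a sufficiently large multiple of $\log n$ bits. We need $O(\log n)$ such approximations, and each can be made reliable by taking the median of $O(\log n)$ runs. Solving the linear system takes time polynomial in $\log n$. An algorithm with running time $O(n^{2-\gamma})$, where we may assume $\gamma<1$, would thus solve the orthogonal vectors problem in time $O(N^{2-\gamma/2})$. This contradicts SETH.
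\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ahle} Ahle, T. D., Kapralov, M., Knudsen, J. B. T., Pagh, R., Velingker, A., Woodruff, D. P. and Zandieh, A. (2020). Oblivious sketching of high-degree polynomial kernels. {\it Proc. SODA}.

\bibitem{AG} Alman, J. and Guan, Y. (2024). Finer-grained hardness of kernel density estimation. {\it Proc. Computational Complexity Conference}.

\bibitem{BIS} Backurs, A., Indyk, P. and Schmidt, L. (2017). On the fine-grained complexity of empirical risk minimization: kernel methods and neural networks. {\it Proc. NeurIPS}.

\bibitem{CCF} Charikar, M., Chen, K. and Farach-Colton, M. (2004). Finding frequent items in data streams. {\it Theoret. Comput. Sci.} {\bf 312}, 3--15.

\bibitem{CH} Chaudhuri, A. and Hu, W. (2019). A fast algorithm for computing distance correlation. {\it Comput. Statist. Data Anal.} {\bf 135}, 15--24.

\bibitem{CTT} Domingo-Enrich, C., Dwivedi, R. and Mackey, L. (2023). Compress then test: powerful kernel testing in near-linear time. {\it Proc. AISTATS}.

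\bibitem{ERV} Edelmann, D., Richards, D. and Vogel, D. (2020). The distance standard deviation. {\it Ann. Statist.} {\bf 48}, 3395--3416. arXiv:1705.05777.

\bibitem{GFLS} Gao, L., Fan, Y., Lv, J. and Shao, Q.-M. (2021). Asymptotic distributions of high-dimensional distance correlation inference. {\it Ann. Statist.} {\bf 49}, 1999--2020.

\bibitem{GR} Greengard, L. and Rokhlin, V. (1987). A fast algorithm for particle simulations. {\it J. Comput. Phys.} {\bf 73}, 325--348.

\bibitem{Her} Hertrich, J., Wald, C., Altekr\"uger, F. and Hagemann, P. (2024). Generative sliced MMD flows with Riesz kernels. {\it Proc. ICLR}.

\bibitem{HH} Huang, C. and Huo, X. (2017). A statistically and numerically efficient independence test based on random projections and distance covariance. arXiv:1701.06054.

\bibitem{HS} Huo, X. and Sz\'ekely, G. J. (2016). Fast computing for distance covariance. {\it Technometrics} {\bf 58}, 435--447.

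\bibitem{IM} Indyk, P. and McGregor, A. (2008). Declaring independence via the sketching of sketches. {\it Proc. SODA}.

\bibitem{JPSSS} Jain, V., Pillai, N. S., Sah, A., Sawhney, M. and Smith, A. (2022). Fast and memory-optimal dimension reduction using Kac's walk. {\it Ann. Appl. Probab.} {\bf 32}, 4038--4064.

\bibitem{KS} Kalinke, F. and Szab\'o, Z. (2023). Nystr\"om $M$-Hilbert--Schmidt independence criterion. {\it Proc. UAI}.

\bibitem{KR} Klartag, B. and Regev, O. (2011). Quantum one-way communication can be exponentially stronger than classical communication. {\it Proc. STOC}.

\bibitem{Mas} Maslen, D. K. (2003). The eigenvalues of Kac's master equation. {\it Math. Z.} {\bf 243}, 291--331.

\bibitem{Nel} Nelson, E. (1973). The free Markoff field. {\it J. Funct. Anal.} {\bf 12}, 211--227.

\bibitem{PT} Phillips, J. M. and Tai, W. M. (2020). The GaussianSketch for almost relative error kernel distance. {\it Proc. APPROX/RANDOM}.

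\bibitem{RR} Rakhshan, B. and Rabusseau, G. (2020). Tensorized random projections. {\it Proc. AISTATS}.

\bibitem{SKGG} Schrab, A., Kim, I., Guedj, B. and Gretton, A. (2022). Efficient aggregated kernel tests using incomplete U-statistics. {\it Proc. NeurIPS}.

\bibitem{Ste} Stewart, G. W. (1980). The efficient generation of random orthogonal matrices with an application to condition estimators. {\it SIAM J. Numer. Anal.} {\bf 17}, 403--409.

\bibitem{SR} Sz\'ekely, G. J. and Rizzo, M. L. (2009). Brownian distance covariance. {\it Ann. Appl. Statist.} {\bf 3}, 1236--1265.

\bibitem{SRB} Sz\'ekely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. {\it Ann. Statist.} {\bf 35}, 2769--2794.

\bibitem{Wil} Williams, R. (2005). A new algorithm for optimal 2-constraint satisfaction and its implications. {\it Theoret. Comput. Sci.} {\bf 348}, 357--365.

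\bibitem{ZFGS} Zhang, Q., Filippi, S., Gretton, A. and Sejdinovic, D. (2018). Large-scale kernel methods for independence testing. {\it Statist. Comput.} {\bf 28}, 113--130.

\end{thebibliography}
\end{document}
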